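# On the singlevalued solutions of Ryan's system and of the hyperbolic Toda lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan's six-dimensional system describes the approach of a nondiagonal Bianchi IX universe to the cosmological singularity. Conte integrated the three four-dimensional systems obtained by setting one component to zero. We prove that these three families and the two-parameter solution of Goldstein and Piechocki exhaust the meromorphic solutions. They also exhaust the solutions, however branched, whose singularities lie over a closed countable set. Every other physical solution has a transcendental branch point, where we represent it by a convergent series. The proofs apply to the Toda lattice of any symmetrizable hyperbolic Kac–Moody algebra.

## 1. The dynamical system

In the scenario of Belinskii, Khalatnikov and Lifshitz (BKL), the scale factors of the nondiagonal Bianchi IX model asymptotically obey [1]

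$$(\log a)''=\frac ba-a^2,\qquad (\log b)''=a^2-\frac ba+\frac cb,\qquad (\log c)''=a^2-\frac cb. \tag{1}$$

In the components $x=(a^2,b/a,c/b)$, this is the Toda lattice

$$(\log x_i)''=-\sum_jA_{ij}x_j,\qquad A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}, \tag{2}$$

where $A$ is the Cartan matrix of the hyperbolic algebra $AE_3$, familiar from the BKL oscillations [2].

Goldstein and Piechocki [3] found the solution $x=(9,10,4)\,k^2/\sinh^2k(t-t_0)$ and showed that four of its Fuchs indices are not real. Conte [4] integrated the three subsystems $x_i\equiv0$ with exponentials and a third Painlevé function. From the Fuchs indices, he also concluded that the full system has no other singlevalued solution.

These indices, however, only constrain solutions that possess a pole of this particular type. A solution might have no pole, or only poles of other types. The latter depend on free parameters, so Eremenko's finiteness method [5] does not apply either. Later, Goldstein described the real dynamics towards the cosmological singularity [6], and extended the exact solution and its linear instability to general symmetric matrices [7]. For hyperbolic Cartan matrices, the Painlevé test was performed by Gebert, Inami and Mizoguchi [8]. To our knowledge, the meromorphic solutions have not been classified.

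We let $A$ be any symmetrizable hyperbolic Cartan matrix of order $n$, for instance that of $E_{10}$. Thus $A$ is indecomposable and of indefinite type, and its connected proper subdiagrams are of finite or affine type. Fix positive integers $d_i$ with $d_iA_{ij}=d_jA_{ji}$, write $\mathbf 1=(1,\dots,1)$, and set

$$B=-A^{-1},\quad \gamma=2B\mathbf 1,\quad h=\sum d_i\gamma_i,\quad \tau_i=\prod_jx_j^{B_{ij}},\quad w=\prod_i\tau_i^{d_i},\quad p_i=(\log\tau_i)'.$$

With $q=|\det A|$, each $\tau_i^q$ is a monomial in the $x_j$. The lattice becomes the polynomial system

$$p_i'=x_i,\qquad x_i'=-x_i\,(Ap)_i, \tag{3}$$

which is invariant under the scaling $(t,p,x)\to(t/\lambda,\lambda p,\lambda^2x)$. It has the first integral

$$K=-Q(p)-V,\qquad Q(u)=\tfrac12\sum d_iA_{ij}u_iu_j,\qquad V=\sum d_ix_i .$$

For (1) we have $d_i=1$, $\gamma=(9,10,4)$, $h=23$, $\tau=(abc,\,a^2bc,\,ab)$ and $w=a^4b^3c^2$. The physical solutions have $K=0$ and $a,b,c>0$.

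Unless otherwise stated, no $x_i$ vanishes identically. We call *principal* the solutions

$$x=\gamma\,\frac{k^2}{\sinh^2k(t-t_0)},\qquad K=hk^2,$$

including the limit $k=0$. We prove three theorems.

**Theorem 1.** *A solution that can be continued meromorphically along every path avoiding some closed countable subset of $\mathbb C$ is principal. In particular, if zero components are allowed, the meromorphic solutions of (2) are exactly the solution of [3] and the solutions of the three subsystems of [4].*

No bound on the number of branches is assumed. Theorem 1 follows from two local statements.

**Theorem 2.** *(a) There is a constant $C$, depending only on $A$, such that every nonprincipal solution meromorphic in a disc $|t-t_0|<R$ satisfies $R^h|w(t_0)|\le C$.*

*(b) A solution meromorphic on the universal cover of a punctured disc is singlevalued and meromorphic in the whole disc.*

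For real solutions, no assumption on the singularities is needed.

**Theorem 3.** *Consider a real solution with all $x_i>0$, and any $K$. Its maximal interval has at least one finite end. Near each finite end $t_*$,*

$$x=(t-t_*)^{-2}\,\Psi^x\!\left(K(t-t_*)^2,\ C_1(t-t_*)^{j_1},\dots,C_{2n-2}(t-t_*)^{j_{2n-2}}\right). \tag{4}$$

*Here $\Psi^x$ is a convergent power series depending only on $A$, with $\Psi^x(0)=\gamma$, and the $j_l$ are nonreal with real part $1/2$. If all the constants $C_l$ vanish, the solution is principal. Otherwise it has arbitrarily many determinations near $t_*$.*

For (1), the four exponents are $j_l=\frac12\pm i\sqrt{95/4\pm6\sqrt6}$.

## 2. Selfsimilar solutions and their neighbourhoods

### 2.1 Preliminaries

Vector inequalities are componentwise. We use the following properties of an indecomposable Cartan matrix [9, Theorem 4.3]:

- in finite type, it is invertible, and $Av\ge0$ implies $v>0$ or $v=0$;
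- in affine type, $Av\ge0$ implies $Av=0$;
- in indefinite type, $Av\ge0$ and $v\ge0$ imply $v=0$.

The first lemma is essentially known from the principal $so(1,2)$ subalgebra of Nicolai and Olive [10]. We include a short proof.

**Lemma 1.** *$A$ is invertible, $B\ge0$ and $\gamma>0$. The matrix $M=-A\,\mathrm{diag}(\gamma)$ is selfadjoint for $\langle\phi,\psi\rangle=\sum d_i\gamma_i\phi_i\psi_i$. It satisfies $M\mathbf 1=2\cdot\mathbf 1$, and its other $n-1$ eigenvalues are at most $-2$.*

*Proof.* We show that $Av\le0$ implies $v\ge0$, which gives the first three assertions. Let $J=\{i:v_i>0\}$. If $J$ is empty, then $v=0$ because $A$ is indefinite. If $J$ contains all indices, there is nothing to prove.

Otherwise, let $I$ be a connected component of $J$. For $i\in I$,
$$(A_Iv_I)_i\le-\sum_{j\notin J}A_{ij}v_j\le0 .$$
Since $v_I>0$, the diagram $I$ must be affine, and both inequalities are equalities. Adding a neighbour $j$ to $I$ gives an indefinite diagram, hence the whole diagram. The equalities give $v_j=0$, so $v\ge0$.

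The symmetry of $M$ and the identity $M\mathbf 1=2\cdot\mathbf 1$ are immediate. The matrix $M$ is irreducible with nonnegative off-diagonal entries. By the Perron–Frobenius theorem, $2$ is therefore simple and is the largest eigenvalue. Finally, $2M^{-1}=2\,\mathrm{diag}(\gamma)^{-1}B$ is nonnegative with row sums $1$, so every eigenvalue of $M$ has modulus at least $2$. ∎

Let $j_1,\dots,j_{2n-2}$ be the roots of $j(j-1)=\lambda$, where $\lambda$ runs over the $n-1$ negative eigenvalues. They are nonreal with real part $1/2$.

Lemma 1 also shows that $Q$ is positive definite on the real hyperplane $\sum d_iu_i=0$, because $Q(\mathrm{diag}(\gamma)\phi)=-\frac12\langle\phi,M\phi\rangle$. Define

$$H=\frac1h\sum d_ip_i,\qquad p_\perp=p-H\gamma,\qquad m=\prod(x_i/\gamma_i)^{d_i\gamma_i/2h}.$$

From (3) and $A\gamma=-2\cdot\mathbf 1$ we obtain

$$m'=Hm,\qquad H'=V/h,\qquad hH^2=K+V+Q(p_\perp). \tag{5}$$

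**Lemma 2.** *If $p=\nu/t$, $x=-\nu/t^2$ solves (3), with $\nu\in\mathbb C^n$, then there are two possibilities. Either $\nu=-\gamma$, or $\nu\ge0$ and the support $J$ of $\nu$ is a union, possibly empty, of diagrams of finite type.*

*Proof.* The equations reduce to $A_J\nu_J=2\cdot\mathbf 1$. If $J$ is the whole diagram, then $\nu=-\gamma$. Otherwise, an affine component of $J$ is impossible (take real parts), and $\nu$ is positive on each component of finite type. ∎

### 2.2 Case $\nu=-\gamma$

**Lemma 3.** *There are a polydisc $\Delta\subset\mathbb C\times\mathbb C^{2n-2}$ centred at $0$ and a holomorphic map $(\Psi^p,\Psi^x)$ on $\Delta$, equal to $(-\gamma,\gamma)$ at $0$, with the following properties. The formulas*

$$p=\theta^{-1}\Psi^p(\kappa,z),\qquad x=\theta^{-2}\Psi^x(\kappa,z)$$

*map $\{(\theta,\kappa,z)\}=\mathbb C^*\times\Delta$ biholomorphically onto an open set $\mathcal C$ of phase space. In $\mathcal C$,*

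$$\theta'=1,\qquad \kappa=K\theta^2,\qquad \theta z_l'=j_lz_l .$$

*A solution in $\mathcal C$ is principal if and only if $z=0$.*

*Proof.* Near the scaled copies of $(-\gamma,\gamma)$, choose the branch of $m$ for which $H/m$ is close to $-1$. Write $x_i=\gamma_im^2e^{\phi_i}$, so that $\langle\phi,\mathbf 1\rangle=0$, and put $\kappa_0=K/m^2$. Let a dot denote the derivative with respect to $\zeta=-\log m$. Then $p_\perp=B\phi'=-HB\dot\phi$, and (5) gives

$$\left(\frac Hm\right)^2=\frac{\kappa_0+\sum d_i\gamma_ie^{\phi_i}}{h-Q(B\dot\phi)} .$$

Hence $m\in\mathbb C^*$ and the small quantities $(\kappa_0,\phi,\dot\phi)$ are coordinates. We have $\phi''=-Ax-2H'\mathbf 1$, and also $\phi''=H^2\ddot\phi-H'\dot\phi$. These give a closed holomorphic system

$$\dot\kappa_0=2\kappa_0,\qquad \ddot\phi-\dot\phi=M\phi+(\text{terms of order}\ge2).$$

Its linear part is diagonalizable, with eigenvalues $2,j_1,\dots,j_{2n-2}$, all in the right half-plane. No $j_l$ is a sum of two or more eigenvalues, since such a sum has real part at least $1$. The Poincaré–Dulac theorem [11, Ch. 5] therefore provides holomorphic functions $\tilde z_l$ with $\dot{\tilde z}_l=j_l\tilde z_l$. Together with $\kappa_0$, whose equation is already linear, they form local coordinates.

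Next, $dt/d\zeta=e^\zeta F(\kappa_0,\tilde z)$ with $F=-m/H$ and $F(0)=1$. Divide the coefficient of $\kappa_0^{r_0}\tilde z^r$ in $F$ by $1+2r_0+\sum r_lj_l$, a number of modulus at least $1$. This yields a convergent series $G$ with $G+\dot G=F$ and $G(0)=1$. The required coordinates are

$$\theta=e^\zeta G,\qquad \kappa=\kappa_0G^2,\qquad z_l=\tilde z_lG^{j_l}.$$

The principal solutions form the invariant axis $\phi=\dot\phi=0$. On this axis, $\tilde z_l$ is a power series in $\kappa_0$ obeying $\dot{\tilde z}_l=j_l\tilde z_l$, so it vanishes. The axis therefore coincides with $\{z=0\}$. ∎

Two consequences will be used repeatedly.

**(A)** Suppose a solution lies in $\mathcal C$ at time $t_1$, and put $t_*=t_1-\theta(t_1)$. Then it is given by (4) in a thin sector with vertex $t_*$ around the segment from $t_*$ to $t_1$.

If it is not principal, some $C_l$ is nonzero. For any $N$, one can turn $N$ times around $t_*$ on a small circle without leaving $\mathcal C$. Each turn multiplies $|z_l|$ by $e^{-2\pi\,\mathrm{Im}\,j_l}\neq1$. So the solution has arbitrarily many determinations, and it is not meromorphic at $t_*$.

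**(B)** *For a nonprincipal solution, the functions $\tau_i^q$ are holomorphic wherever $x$ is meromorphic.*

Indeed, at such a point $t_0$, the vector $p$ has at most a simple pole, with residue $\nu$. Rescaling about $t_0$ gives in the limit the solution $(\nu/t,-\nu/t^2)$. If $\nu=-\gamma$, the solution enters $\mathcal C$ with $t_*=t_0$, contradicting (A). So $\nu\ge0$ by Lemma 2, and $\tau_i^q$ has order $q\nu_i\ge0$ at $t_0$.

### 2.3 Case $\nu\ge0$

In this case, perturbation creates nothing worse than poles.

**Lemma 4.** *Let $\nu\ge0$ be as in Lemma 2. Every solution whose data $(p,x)$ at $t=1$ are close enough to $(\nu,-\nu)$ extends meromorphically to the disc $|t|<1$.*

The proof is in Appendix A.

## 3. A bound for the tau functions

The functions $x_i=(\log\tau_i)''$ are small on average compared with the $\tau_i$, while each $\tau_i$ is a product of nonnegative powers of the $x_j$. We exploit this in the manner of Nevanlinna's proof of Landau's theorem; see [12] for the classical techniques. From now on, $C$ denotes constants depending only on $A$.

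**Proposition.** *Let a nonprincipal solution be meromorphic in $|t-t_0|<R$, and put $L=\log^+\big(1/(R^h|w(t_0)|)\big)$. Then*

$$\log\big(R^{\gamma_i}|\tau_i(t_0)|\big)\le C\log(2+L),\qquad i=1,\dots,n. \tag{6}$$

*Proof.* By translation and scaling, take $t_0=0$ and $R=1$. We may assume $w(0)\ne0$. By (B), each $\log|\tau_i|$ is subharmonic. Put

$$\mu(r)=\sum_i\max_{|t|\le r}\log^+|\tau_i| .$$

Let $\frac12\le r<\rho\le\frac34$, $\delta=\rho-r$ and $r'=r+\delta/2$. Since $\sum d_j\log|\tau_j(0)|\ge-L$, we have $\log|\tau_i(0)|\ge-C(L+\mu(\rho))$.

Lemma 5 of Appendix B thus applies to $f=\tau_i^q$ with $S=C(2+L+\mu(\rho))$. It bounds the mean of $\log^+|x_i|$ on $|t|=r'$ by $C\log(S/\delta)$. Because $B\ge0$,
$$\log^+|\tau_i|\le\sum_jB_{ij}\log^+|x_j| .$$
Poisson's inequality in the disc of radius $r'$ now gives

$$\mu(r)\le\frac C\delta\log\frac{2+L+\mu(\rho)}{\delta}\le\frac18\,\mu(\rho)+\frac{C}{\delta^2}\log(2+L).$$

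The last step uses $\log(1+\mu)\le\sqrt\mu$ and Young's inequality.

Iterate along the radii $r_k=\frac34-2^{-k-2}$, whose gaps are $2^{-k-3}$. Since $\mu(3/4)$ is finite and $\sum8^{-k}4^k$ converges, we obtain $\mu(1/2)\le C\log(2+L)$. ∎

*Proof of Theorem 2(a).* If $R^h|w(t_0)|\ge1$, then $L=0$. Multiply (6) by $d_i$ and sum over $i$. ∎

## 4. Isolated singularities

We now prove Theorem 2(b). We may assume that the solution is nonprincipal and is meromorphic on the universal cover of $0<|t|<2$. Put $t=e^s$ and

$$u_i(s)=\log|t^{\gamma_i}\tau_i|,\qquad v=\sum d_iu_i .$$

These functions are subharmonic. Write $v^-=\max(-v,0)$. The results of Section 3, applied to the disc of centre $t$ and radius $|t|$, give

$$v\le C,\qquad u_i\le C\log(2+v^-)\qquad(\mathrm{Re}\,s<0). \tag{7}$$

### 4.1 A selfsimilar limit

We first find a sequence of scales at which the solution is almost selfsimilar.

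By the three lines theorem, the supremum of $v$ on $\mathrm{Re}\,s=-k$ is a finite convex function of $k$. So there are points $s_k$, $k=1,2,\dots$, with $\mathrm{Re}\,s_k=-k$ and $v(s_k)/k$ bounded below. On the disc $|\eta|<1$, consider

$$U_{i,k}(\eta)=k^{-1}u_i(s_k+k\eta).$$

The sum $\sum_id_iU_{i,k}$ is subharmonic, uniformly bounded above, and bounded below at $\eta=0$. It is therefore bounded in $L^1$. By (7), the positive parts of the $U_{i,k}$ are then bounded in $L^1$, and hence so are the $U_{i,k}$ themselves.

We use the Riesz decomposition on a smaller disc. There, $\partial_\eta U_{i,k}$ is the sum of a uniformly bounded holomorphic function and the convolution of $1/\eta$ with a measure of bounded mass. Such a sequence is relatively compact in $L^1(|\eta|<1/2)$.

Now $2\partial_\eta U_{i,k}=\gamma_i+tp_i$. So, along a subsequence, the vector functions $f_k(\eta)=(tp)(s_k+k\eta)$ converge in $L^1(|\eta|<1/2)$ to some $f$. Continuity of translations in $L^1$ gives, with area measures,

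$$\int_{|\eta|<1/4}\ \int_{|\sigma|<2}\big|f_k(\eta+\sigma/k)-f(\eta)\big|\longrightarrow0 .$$

Along a further subsequence, the inner integral tends to $0$ for almost every $\eta$. Fix such an $\eta$, and set $\nu=f(\eta)$ and $s_k'=s_k+k\eta$. Then

$$(tp)(s_k'+\sigma)\to\nu\quad\text{in }L^1(|\sigma|<2).$$

By (B), the poles of $tp_i$, as a function of $s$, are simple, with real residues at least $1/q$. Applying $\partial/\partial\bar\sigma$ in the sense of distributions shows that, for large $k$, there are no poles in $|\sigma|\le1$. The convergence is thus uniform near $\sigma=0$, together with the derivatives. Hence
$$t^2x=\frac{d(tp)}{ds}-tp\to-\nu .$$

Put $t_k=e^{s_k'}$, which tends to $0$. We have shown that the rescaled solutions $\big(t_kp(t_kt),\,t_k^2x(t_kt)\big)$ converge near $t=1$ to $(\nu/t,-\nu/t^2)$. This limit solves (3), so Lemma 2 leaves two cases.

### 4.2 Case $\nu\ge0$

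By Lemma 4, for large $k$ the solution is singlevalued and meromorphic in $|t|<|t_k|$. By analytic continuation, the same holds in the whole disc, as required.

### 4.3 Case $\nu=-\gamma$

We show that this case cannot occur. For large $k$, the solution lies in $\mathcal C$ at $t_k$, with $\theta/t_k$ close to $1$. The point $t_*$ of (A) is therefore small.

If $t_*\neq0$, we can reach it inside the sector of (A) while avoiding $0$. The solution would then be meromorphic at $t_*$, contrary to (A). So $t_*=0$, and $(tp,t^2x)\to(-\gamma,\gamma)$ along a horizontal half-line $s=s_0-r$, $r\to+\infty$.

We apply Lindelöf's theorem: a bounded holomorphic function in a sector, with a limit along an interior ray, has this limit uniformly in every smaller sector. Consider the sectors $|\arg(s_0-s)|\le\alpha$, with $\alpha<\pi/2$ arbitrary.

The function $(t^hw)^q$ is bounded by (7) and has a nonzero limit along the half-line. Hence $v$ is bounded below in the far part of each sector. By (7), the functions $(t^{\gamma_i}\tau_i)^q$ are bounded there. By Lindelöf's theorem again, they converge uniformly to nonzero limits. Cauchy's estimates for their logarithmic derivatives then give $(tp,t^2x)\to(-\gamma,\gamma)$ uniformly in each sector.

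Consequently $z_l=C_le^{j_ls}$ tends to $0$ in each sector. But $j_l$ is not real, so $e^{j_ls}$ is unbounded when $\alpha$ is close to $\pi/2$. All the $C_l$ must vanish, and the solution is principal, a contradiction. This proves Theorem 2(b). ∎

### 4.4 Proof of Theorem 1

Call a closed set *admissible* if the given germ continues meromorphically along every path avoiding it. Since paths are compact, the intersection of a chain of admissible sets is admissible. By Zorn's lemma, the given countable set contains a minimal admissible set $E$.

Suppose $E$ has an isolated point. By Theorem 2(b), every branch extends meromorphically to it, so it can be removed from $E$, contradicting minimality. Since every nonempty closed countable set has an isolated point, $E$ is empty. The solution is thus meromorphic in $\mathbb C$. If it were not principal, Theorem 2(a) with $R\to\infty$ would give $w\equiv0$, which is impossible.

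Finally, if some component of (2) vanishes identically, the other two obey one of the three subsystems, whose solutions are meromorphic [4]. ∎

## 5. Real solutions

We prove Theorem 3. At zero energy, convergence to a scaling solution is a known phenomenon in cosmologies with several exponential potentials [13]. We give a direct argument valid for every $K$, and then apply Lemma 3.

The weighted inequality of arithmetic and geometric means gives $V\ge hm^2$. By (5), the function

$$\mathcal E=\frac{V+Q(p_\perp)}{hm^2}=\frac{H^2-K/h}{m^2}$$

satisfies

$$\mathcal E\ge1,\qquad \mathcal E'=-\frac{2H\,Q(p_\perp)}{hm^2}. \tag{8}$$

**There is a finite end.** Since $H'>0$, we may assume, reversing time if necessary, that $H>0$ from some time on. If the solution existed for all later times, then $m\to\infty$. As $H^2\ge m^2+K/h$, we would eventually have $m'\ge m^2/2$. This forces blow-up in finite time, a contradiction.

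**Behaviour at a finite end.** By time reversal, consider a right end $t_*$. By (5), $(p,x)$ stays bounded as long as $H$ does, so $H\to+\infty$. By (8), $\mathcal E$ is then nonincreasing near $t_*$, and therefore $m\to\infty$.

The point $Y=(p/m,x/m^2)$ remains bounded. Its components $x_i/m^2$ also stay away from $0$, because their weighted geometric mean is fixed. In the time $\sigma=\int m\,dt$, the point $Y$ obeys an autonomous system. Moreover $\sigma\to\infty$, since $d\log m/d\sigma=H/m$ is bounded.

On the $\omega$-limit set of $Y$, the function $\mathcal E$ is constant, and $H/m=\sqrt{\mathcal E}\ge1$ because $K/m^2\to0$. By (8), $p_\perp$ vanishes along every orbit in this invariant set. Then $x=p'$ is parallel to $\gamma$, so $x=\gamma m^2$, $\mathcal E=1$ and $p=\gamma m$. Thus $Y\to(\gamma,\gamma)$.

The solution therefore lies in $\mathcal C$ near $t_*$, with $\theta\sim-1/m\to0$. Hence $\theta=t-t_*$, and Theorem 3 follows from Lemma 3 and (A). ∎

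## 6. Conclusion

The list of solutions of Ryan's system given in [3] and [4] is complete among solutions whose singularities lie over a closed countable set. In particular, no further solution is a rational expression in algebroid functions, solutions of linear equations with meromorphic coefficients, and Painlevé transcendents of meromorphic arguments. Among physical solutions, that of Goldstein and Piechocki is the only singlevalued one. Every other one is represented near its finite end by the convergent series (4).

*Remark.* One case of the uniqueness statement in [4] remains open. We have not excluded a singlevalued solution that is not real and positive and has an uncountable singular set, such as a natural boundary. Any such solution must obey $|a^4b^3c^2|\le C\delta^{-23}$, where $\delta$ is the distance to the singular set, and this set can have no isolated point.

## Appendix A. Proof of Lemma 4

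We use the representation of Toda tau functions by matrix elements, due to Kostant [14] and to Leznov and Saveliev [15]. Only its formal version is needed, and we recall the proof.

Let $(p^0,x^0)$ be the data at $t=1$, where zero components are now allowed. Put $T_i=\exp\int_1^tp_i\,dt$. By (3),

$$T_iT_i''-T_i'^2=x_i^0\prod_{j\ne i}T_j^{-A_{ij}},\qquad T_i(1)=1,\qquad T_i'(1)=p_i^0, \tag{9}$$

and these conditions determine the Taylor series of the $T_i$.

Consider the Kac–Moody algebra with generators $e_i,f_i,\alpha_i^\vee$ and $\alpha_i(\alpha_j^\vee)=A_{ij}$. Let $v_i$ be the highest vector of the fundamental module $L(\Lambda_i)$. Let $(\,,)$ be the contravariant form with $(v_i,v_i)=1$ [9]. Set

$$X=\sum_j\big(e_j+x_j^0f_j+p_j^0\alpha_j^\vee\big),\qquad g=e^{(t-1)X},$$

where $g$ is a formal series in $t-1$. We claim that $T_i=(v_i,gv_i)$.

Indeed, $Xv_i=p_i^0v_i+x_i^0f_iv_i$ and $(v_i,Xu)=p_i^0(v_i,u)+(f_iv_i,u)$. For the series $(v_i,gv_i)$, the initial conditions therefore hold, and the left side of (9) equals

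$$x_i^0\big[(v_i,gv_i)(f_iv_i,gf_iv_i)-(v_i,gf_iv_i)(f_iv_i,gv_i)\big].$$

The bracket is $(y,gy)/(y,y)$ for $y=v_i\otimes f_iv_i-f_iv_i\otimes v_i$. This is a highest vector of weight $2\Lambda_i-\alpha_i=-\sum_{j\ne i}A_{ij}\Lambda_j$. For a highest vector, that ratio depends only on the weight. Evaluating it on $\bigotimes_{j\ne i}v_j^{\otimes(-A_{ij})}$ gives (9), which proves the claim.

Let $J$ be the support of $\nu$ and put $\varepsilon=(x_j^0)_{j\notin J}$, which is small. Keeping the other data fixed, expand
$$T_i=\sum_rT_{i,r}(t)\,\varepsilon^r .$$
The coefficient $T_{i,r}$ involves only the weights $\Lambda_i-\sum k_j\alpha_j$ with $k_j\le r_j$ for all $j\notin J$.

There are finitely many such weights. Each is conjugate, under the finite Weyl group of $J$, to one that is dominant for $J$. Dominance bounds the $k_j$ with $j\in J$, because $A_J^{-1}\ge0$. We may therefore compute $T_{i,r}$ after compressing $X$ to a finite-dimensional space. It follows that $T_{i,r}$ is an entire function of $t$.

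The solution $(\nu/t,-\nu/t^2)$ is regular along the path $t=e^{i\vartheta}$, $0\le\vartheta\le2\pi$. For data in a small polydisc of radius $\varrho$ about $(\nu,-\nu)$, the $T_i$ are thus holomorphic and uniformly bounded along this path. Cauchy's estimates in $\varepsilon$ give $|T_{i,r}|\le\mathrm{const}\cdot\varrho^{-|r|}$ on $|t|=1$.

Since $T_{i,r}$ is entire, the same bound holds for $|t|\le1$. The series for $T_i$ then converges uniformly in the closed unit disc whenever all $|\varepsilon_j|<\varrho$. Hence $x_i=(\log T_i)''$ is meromorphic in $|t|<1$. ∎

## Appendix B. The logarithmic derivative

The following is a form of Nevanlinna's classical lemma.

**Lemma 5.** *Let $\frac12\le r<\rho\le1$, $\delta=\rho-r$ and $S\ge1$. Let $f$ be holomorphic on $|t|\le\rho$, with $|f|\le e^S$ and $|f(0)|\ge e^{-S}$. Then the mean of $\log^+|(\log f)''|$ on $|t|=r$ is at most $C\log(S/\delta)$, with an absolute constant $C$.*

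*Proof.* Put $\rho'=r+\delta/2$. By Jensen's formula, $f$ has at most $4S/\delta$ zeros $\xi$ in $|t|<\rho'$, and the mean of $\big|\log|f|\big|$ on $|t|=\rho'$ is at most $3S$. Differentiating the Poisson–Jensen formula twice gives, on $|t|=r$,

$$|(\log f)''|\le\frac{96S}{\delta^3}+2\sum_\xi|t-\xi|^{-2}.$$

The mean of $|t-\xi|^{-1/2}$ on this circle is bounded by an absolute constant. So the mean of $|(\log f)''|^{1/4}$ is at most $CS/\delta$. The concavity of the logarithm completes the proof. ∎
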